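\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\FCyc}{\mathcal{FC}\mathrm{yc}}
\newcommand{\Rbar}{\overline{R}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dtr}{dtr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

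\title[Detecting $K$-theory by a character formula]
      {Detecting $K$-theory by a character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\"uck and Reich that Hochschild and
cyclic homology detect the part of the rational $K$-theory of a group ring
which comes from $K_0$ of finite cyclic subgroups and the homology of their
centralizers. The proof works with explicit chain maps. It uses neither
spectra nor equivariant homology.

\smallskip\noindent
Key words: algebraic $K$-theory, group rings, Dennis trace, cyclic homology.\\
Mathematics Subject Classification 2020: 19D55.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and statement of results}

Throughout, $G$ is a group, $k$ is a commutative ring and $R$ is a unital
$k$-algebra. Hochschild and cyclic homology are taken over the \emph{ground
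ring} $k$ unless we say otherwise, and $M_\IQ$ means $M\otimes_\IZ\IQ$. For
$n\geq0$ we consider the \emph{Dennis trace} and the canonical map to cyclic
homology,
\[
K_n(RG)_\IQ\xrightarrow{\ \dtr\ }\HH_n(RG)_\IQ
\xrightarrow{\ I\ }\HC_n(RG)_\IQ ,
\]
as defined in \cite[Chapters~2, 8 and 11]{Loday92}. L\"uck and Reich
\cite{LR} found a large subspace of $K_n(RG)_\IQ$ on which these maps lose no
information. Our purpose is to obtain their result by a direct computation.

\begin{notation}
We abbreviate $H_n(B\Gamma;\IQ)$ to $H_n(\Gamma)$, and $h_*$ stands for a map
on homology induced by $z\mapsto hzh^{-1}$. The symbol $(\FCyc)$ denotes the
set of conjugacy classes $(C)$ of finite cyclic subgroups of $G$.

Such a subgroup $C$ has a centralizer $Z_GC$, a normalizer $N_GC$ and a
\emph{Weyl group} $W_GC=N_GC/Z_GC$. The Weyl group embeds in the automorphism
group of $C$, so it is finite. It acts by conjugation on $H_n(Z_GC)$ and on
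$K_0(RC)_\IQ$. A tensor product over $\IQ[W_GC]$ is the space of coinvariants
of the diagonal action.

A finite $C$-set $S$ acts on $K_0(RC)$ by $[P]\mapsto[\IZ S\otimes_\IZ P]$,
which makes $K_0(RC)$ a module over the Burnside ring $A(C)$. Let
$\theta_C\in A(C)_\IQ$ be the idempotent whose number of $D$-fixed points is
$1$ for $D=C$ and $0$ for proper subgroups $D$. Its image
$\theta_CK_0(RC)_\IQ$ is a $W_GC$-invariant direct summand.
\end{notation}

The following is \cite[Theorem~0.4]{LR}.

\begin{theorem}[Main Detection Result]\label{the:main}\mbox{}\\
Assume that, as a ring, $R$ is of one of three kinds:
\begin{enumerate}[\rm(i)]
\item a semisimple algebra of finite dimension over a field $F$ of
characteristic zero;
\item a commutative complete local domain of characteristic zero;
\item a commutative Dedekind domain whose quotient field is a number field,
and in which $|C|$ is a unit for each finite cyclic subgroup $C$ of $G$.
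\end{enumerate}
Then for every $n\geq0$ there is a linear map
\[
\alpha\colon\bigoplus_{(C)\in(\FCyc)}
H_n(Z_GC)\otimes_{\IQ[W_GC]}\theta_CK_0(RC)_\IQ
\longrightarrow K_n(RG)_\IQ
\]
such that $\alpha$, $\dtr\circ\,\alpha$ and $I\circ\dtr\circ\,\alpha$ are all
injective.
\end{theorem}

We deduce it from an analogue of the formula for an induced character. Put
$\Rbar=(R/[R,R])_\IQ$, and write $\bar r\in\Rbar$ for the class of $r\in R$.
If $C$ is finite cyclic and $e$ is an idempotent matrix over $RC$, set
\[
\chi_{[e]}(c)=\bar r_c\,,\qquad\text{where}\quad\tr(e)=\sum_{c\in C}r_c\,c .
\]
By linearity each $y\in K_0(RC)_\IQ$ has a \emph{character}
$\chi_y\colon C\to\Rbar$. This is just the Hattori--Stallings rank of $y$ in
$\HH_0(RC)_\IQ=\bigoplus_{c\in C}\Rbar$.

\begin{theorem}[Character Formula]\label{the:formula}\mbox{}\\
Let $R$ be any $k$-algebra and $n\geq0$. There are linear maps
\begin{align*}
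\alpha_D&\colon H_n(Z_GD)\otimes_{\IQ[W_GD]}K_0(RD)_\IQ\to K_n(RG)_\IQ,\\
T_c&\colon\HC_n(RG)_\IQ\to H_n(Z_G\langle c\rangle)\otimes_\IQ\Rbar,
\end{align*}
for all finite cyclic $D\leq G$ and all $c\in G$ of finite order, such that
\[
(T_c\circ I\circ\dtr\circ\,\alpha_D)(\xi\otimes y)
=\sum_{d}(h_d)_*\xi\otimes\chi_y(d).
\]
The sum runs over the $d\in D$ which are conjugate to $c$ in $G$, and
$h_d\in G$ is any element with $h_ddh_d^{-1}=c$.
\end{theorem}

The proof of Theorem~\ref{the:main} in \cite{LR} realizes the trace as a map
of spectra over the orbit category, equips the resulting equivariant homology
theories with Mackey structures, evaluates them by the equivariant Chern
character of \cite{Lueck02}, and splits the assembly maps for $\HH$ and
$\HC$. It also uses induction theorems and a theorem on projective modules
due to Swan \cite{Swan}. None of this is needed here. Apart from textbook
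algebra we quote two facts: the Milnor--Moore theorem, and the compatibility
of Hochschild homology with a product of two rings.

The closest earlier work is that of Matthey \cite{Matthey}. As recounted in
\cite{LR}, he treats the coefficient field $\IC$ by delocalization and
Burghelea's computation \cite{Burghelea} of the cyclic homology of group
rings. Like him, we work with one conjugacy class at a time, but we need only
one map out of cyclic homology, not a computation of it.

Our ingredients have well-known sources. Producing $K$-theory classes from
group homology goes back to Loday \cite{Loday76}, and pairing $H_n(Z_GC)$
with $K_0(RC)$ is also the idea behind \cite{Lueck02}. The map $T_c$ is the
homological form, with coefficients in $R$, of the cyclic cocycles that Lott
\cite{Lott} attached to Burghelea's decomposition; see also \cite{PPST}. For
detection at the trivial subgroup see \cite{Karoubi} and
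\cite[Proposition~6.3.24]{Rosenberg}, and for the trace method in degree zero
see \cite[Section~5]{RV}. What we add is the observation that these
constructions combine to Theorem~\ref{the:formula} for arbitrary $R$ and $k$,
and that this formula suffices for Theorem~\ref{the:main}.

\begin{remark}
The proof does not use completeness in case (ii). We do not treat the
vanishing results of \cite{LR}. Nor do we compare our map $\alpha$ with the
one constructed there, since Theorem~\ref{the:main} does not require this.
\end{remark}

The sections are as follows.

\smallskip
\begin{tabular}{ll}
\ref{sec:outline}. & Outline of the method\\
\ref{sec:proofs}. & Proofs\\
\ref{sec:cyclic}. & Characters of finite cyclic groups\\
\ref{sec:classes}. & Constructing classes in $K$-theory\\
\ref{sec:evaluating}. & Evaluating cyclic homology at an element of finite order
\end{tabular}

\section{Outline of the method}\label{sec:outline}

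We compute $H_n(\Gamma)$ from the rational bar complex. For a generator
$[z_1|\cdots|z_n]$ we always put $z_0=(z_1\cdots z_n)^{-1}$. Let $A$ be a
$k$-algebra, let $\rho\colon\Gamma\to A^\times$ be a homomorphism, and let
$a\in A$ commute with $\rho(\Gamma)$. The assignment
\[
[z_1|\cdots|z_n]\longmapsto
a\rho(z_0)\otimes\rho(z_1)\otimes\cdots\otimes\rho(z_n)
\]
commutes with the face maps of the bar and Hochschild complexes. It therefore
induces a map
\[
\Phi(a,\rho)\colon H_n(\Gamma)\to\HH_n(A)_\IQ,
\]
which is additive in $a$ and natural in $A$ and $k$. If $\Gamma\leq G$,
$A=RG$ and $\rho$ is the inclusion, we write $a\bullet\xi$ for
$\Phi(a,\rho)(\xi)$.

The argument has three independent ingredients, proved in
Sections~\ref{sec:cyclic}, \ref{sec:classes} and \ref{sec:evaluating}
respectively. The hypothesis on $R$ enters only in part (b) of the first.

\begin{proposition}\label{prop:characters}
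Let $C\leq G$ be finite cyclic and $y\in K_0(RC)_\IQ$.
\begin{enumerate}[\rm(a)]
\item If $y\in\theta_CK_0(RC)_\IQ$, then $\chi_y$ vanishes outside the set of
generators of $C$.
\item If $R$ is as in Theorem~\ref{the:main} and $\chi_y=0$, then $y=0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:classes}
For each finite cyclic $D\leq G$ there is a linear map $\alpha_D$, with
source and target as in Theorem~\ref{the:formula}, such that
\[
\dtr\big(\alpha_D(\xi\otimes[e])\big)=\tr(e)\bullet\xi
\]
for all $\xi\in H_n(Z_GD)$ and all idempotent matrices $e$ over $RD$.
\end{proposition}

\begin{proposition}\label{prop:evaluation}
For each $c\in G$ of finite order there is a linear map $T_c$, with source
and target as in Theorem~\ref{the:formula}, such that
\[
T_c\big(I(rd\bullet\xi)\big)=
\begin{cases}
h_*\xi\otimes\bar r&\text{if $hdh^{-1}=c$ with $h\in G$,}\\
0&\text{if $d$ is not conjugate to $c$,}
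\end{cases}
\]
for all $r\in R$, $d\in G$, $\Gamma\leq Z_G\langle d\rangle$ and
$\xi\in H_n(\Gamma)$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{the:formula}}
By linearity we may take $y=[e]$. Write $\tr(e)=\sum_{d\in D}r_dd$.
Proposition~\ref{prop:classes} gives
$\dtr(\alpha_D(\xi\otimes y))=\sum_{d\in D}r_dd\bullet\xi$. Now apply
Proposition~\ref{prop:evaluation} to each term.\qed

\subsection{Proof of Theorem~\ref{the:main}}
Choose one subgroup in each class of $(\FCyc)$, and let $\alpha$ be the sum of
the restrictions of the corresponding maps $\alpha_D$. It is enough to prove
that $I\circ\dtr\circ\,\alpha$ is injective. Take an element $v$ of its
kernel, and represent the components of $v$ by elements
$v_D\in H_n(Z_GD)\otimes_\IQ\theta_DK_0(RD)_\IQ$.

Let $C$ be one of the chosen subgroups, put $W=W_GC$, and let $c$ be a
generator of $C$. We apply $T_c$ and use Theorem~\ref{the:formula}. By
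Proposition~\ref{prop:characters}(a), an element $d\in D$ contributes only if
it generates $D$ and is conjugate to $c$. This forces $D=C$ and
$h_d\in N_GC$. Since $W$ acts freely on the generators of $C$, the elements in
question are the $d=w^{-1}(c)$ with $w\in W$, each occurring once. For such a
$d$ we have $(h_d)_*\xi=w\xi$ and $\chi_y(d)=\chi_{wy}(c)$. Writing
$\ev_c(y)=\chi_y(c)$, we obtain
\[
0=(T_c\circ I\circ\dtr\circ\,\alpha)(v)
=(\id\otimes\ev_c)\Big(\sum_{w\in W}wv_C\Big).
\]
By Proposition~\ref{prop:characters}, the maps $\ev_c$, for $c$ running
through the generators of $C$, are jointly injective on
$\theta_CK_0(RC)_\IQ$. This remains true after tensoring over $\IQ$ with
$H_n(Z_GC)$. Hence $\sum_wwv_C=0$. In the coinvariants this sum equals
$|W|\cdot v_C$, so the component of $v$ at $(C)$ is zero. As $C$ was
arbitrary, $v=0$.\qed

\section{Characters of finite cyclic groups}\label{sec:cyclic}

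Put $A=RC$. An idempotent $e\in M_m(A)$ represents the projective left module
$P=A^me$.

\begin{proof}[Proof of Proposition~\ref{prop:characters}]
(a) Let $S$ be a finite $C$-set and let $b_1,\dots,b_m$ be the standard basis
of $A^m$. With the diagonal action, $\IZ S\otimes_\IZ A^m$ is free over $A$ on
the elements $s\otimes b_i$. Its summand $\IZ S\otimes_\IZ P$ is the image of
the idempotent $s\otimes b_i\mapsto\sum_js\otimes e_{ij}b_j$. Since
\[
s\otimes rc\,b_j=rc\cdot(c^{-1}s\otimes b_j)\qquad(r\in R,\ c\in C),
\]
the trace of this idempotent arises from $\tr(e)$ by multiplying the
coefficient of each $c$ by $|S^{\langle c\rangle}|$. Thus
$\chi_{[S]y}(c)=|S^{\langle c\rangle}|\cdot\chi_y(c)$. By linearity,
$\chi_{\theta_Cy}(c)=0$ whenever $\langle c\rangle\neq C$.

\smallskip
(b) After multiplying by a positive integer we may assume that $y=[P]-[Q]$,
with $P=A^me$ and $Q=A^mf$. The hypothesis says that $\tr(e)$ and $\tr(f)$
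agree in $(A/[A,A])_\IQ$.

In case (i), $A$ is a finite dimensional semisimple $F$-algebra by Maschke's
theorem. Let $\varepsilon\in A$ be a primitive central idempotent. Send
$a\in A$ to the $F$-trace of right multiplication by $\varepsilon a$ on $A$.
This map factors through $(A/[A,A])_\IQ$, and it takes $\tr(e)$ to
$\dim_F\varepsilon P$. As $F$ has characteristic zero, the integers
$\dim_F\varepsilon P$ and $\dim_F\varepsilon Q$ agree for all $\varepsilon$.
Hence $P\cong Q$.

In cases (ii) and (iii), $A$ is commutative and additively torsion-free, so
$\tr(e)=\tr(f)$ in $A$. In a localization $A_{\mathfrak p}$ at a prime, the
trace of an idempotent matrix equals its rank. Since $A_{\mathfrak p}$ is
non-zero and torsion-free, $P$ and $Q$ have the same rank at every prime.

In case (ii), $A$ is finite over a local ring, so its quotient by the Jacobson
radical $J$ is a finite product of fields. Therefore $P/JP\cong Q/JQ$, and
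$P\cong Q$ by projectivity and Nakayama's lemma.

In case (iii), $A=R[t]/(t^{|C|}-1)$ is finite \'etale over $R$. It is thus a
finite product of Dedekind domains $A'$ (possibly fields) whose quotient
fields $E$ are number fields. The kernel of the rank map on $K_0(A')$ is the
class group of $A'$, so it suffices to see that this group is finite. Being
integrally closed, $A'$ contains the ring of integers $\mathcal O_E$. Every
fractional ideal of $A'$ is finitely generated, and hence extended from
$\mathcal O_E$. So the finite class group of $\mathcal O_E$ maps onto that of
$A'$.
\end{proof}

\section{Constructing classes in $K$-theory}\label{sec:classes}

\subsection{The Dennis trace on the homology of the general linear group}
Let $A$ be a $k$-algebra and $n\geq1$. We recall the definition of $\dtr$ from
\cite[Section~8.4 and Chapter~11]{Loday92}. The generalized trace
\[
\Tr(a^0\otimes\cdots\otimes a^n)=\sum_{i_0,\dots,i_n}
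a^0_{i_0i_1}\otimes a^1_{i_1i_2}\otimes\cdots\otimes a^n_{i_ni_0}
\]
is a chain map from the Hochschild complex of $M_m(A)$ to that of $A$. The
maps $\Tr\circ\,\Phi(1,\id)\colon H_n(\GL_m(A))\to\HH_n(A)_\IQ$ are compatible
with stabilization. They define
\[
\delta\colon H_n(\GL(A))\to\HH_n(A)_\IQ ,
\]
and $\dtr=\delta\circ\hur$, where
$\hur\colon K_n(A)_\IQ\to H_n(B\GL(A)^+;\IQ)=H_n(\GL(A))$ is the Hurewicz map.

Block sum makes $B\GL(A)^+$ a connected, homotopy associative and homotopy
commutative $H$-space. By the Milnor--Moore theorem \cite[Appendix]{MM}, the
Hurewicz map identifies the rational homology of such a space with the free
graded commutative algebra on its rational homotopy groups. In particular
$\hur$ is injective, and
\[
H_n(\GL(A))=\hur\big(K_n(A)_\IQ\big)\oplus\Dec_n ,
\]
where $\Dec_n$ is spanned by the products of two classes of positive degree.
Let $p\colon H_n(\GL(A))\to K_n(A)_\IQ$ be the resulting projection.

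\begin{lemma}\label{lem:projection}
We have $\dtr\circ\,p=\delta$.
\end{lemma}

\begin{proof}
The two sides agree on the image of $\hur$, so we must show that $\delta$
kills $\Dec_n$. Let $\iota\colon\GL_l(A)\times\GL_m(A)\to\GL_{l+m}(A)$ be the
block sum. On block diagonal matrices, only index tuples lying in a single
block contribute to $\Tr$. Hence
\[
\delta\circ\iota_*=\delta\circ(\pr_1)_*+\delta\circ(\pr_2)_* .
\]
The space $\Dec_n$ is spanned by classes $\iota_*(\xi\times\eta)$ with $\xi$
and $\eta$ of positive degree, and both projections send $\xi\times\eta$ to
zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:classes}}
For $n=0$ we let $\alpha_D$ be given by induction from $RD$ to $RG$. The
required formula is then the definition of $\dtr$ in degree zero. Assume
$n\geq1$ and put $\Gamma=Z_GD$.

\smallskip\noindent\emph{The map.}
The group $\Gamma$ commutes with $RD$. So an idempotent $e\in M_m(RD)$ gives a
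homomorphism
\[
\rho_e\colon\Gamma\to\GL_m(RG),\qquad z\mapsto ez+(1-e),
\]
and we define
\[
\alpha_D(\xi\otimes[e])=p\big((\rho_e)_*\xi\big).
\]
Replacing $e$ by $e\oplus0$ stabilizes $\rho_e$, and conjugating $e$ by an
element of $\GL_m(RD)$ conjugates $\rho_e$. Neither changes $(\rho_e)_*\xi$ in
$H_n(\GL(RG))$. Moreover $\rho_{e\oplus f}=\rho_e\oplus\rho_f$. The diagonal
of $\Gamma$ sends $\xi$ to $\xi\times1+1\times\xi$ plus cross products of
classes of positive degree, whence
\[
(\rho_{e\oplus f})_*\xi\equiv(\rho_e)_*\xi+(\rho_f)_*\xi\pmod{\Dec_n}.
\]
Thus $\alpha_D$ is well defined on $H_n(\Gamma)\otimes_\IQ K_0(RD)_\IQ$. It
descends to the coinvariants because
$\rho_{geg^{-1}}(gzg^{-1})=g\rho_e(z)g^{-1}$ for $g\in N_GD$.

\smallskip\noindent\emph{Its trace.}
For rings $A_1$ and $A_2$, the projections induce an isomorphism
\[
\HH_n(A_1\times A_2)\cong\HH_n(A_1)\oplus\HH_n(A_2);
\]
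see \cite[Theorem~1.2.15]{Loday92}. We use this for $A_1=A_2=\IZ\Gamma$, with
ground ring $\IZ$. Put $\sigma(z)=(z,1)$, $\Delta(z)=(z,z)$ and
$\varepsilon=(1,0)$. Then
\begin{equation}\label{eq:product}
\Phi(1,\sigma)=\Phi(\varepsilon,\Delta)\colon
H_n(\Gamma)\to\HH_n(\IZ\Gamma\times\IZ\Gamma)_\IQ .
\end{equation}
Indeed, the first components of the two sides coincide on chains. The second
component is zero on the right, and on the left it factors through
$H_n(\{1\})=0$.

The ring homomorphism $\IZ\Gamma\times\IZ\Gamma\to M_m(RG)$,
$(a,b)\mapsto ea+(1-e)b$, takes $\sigma$ to $\rho_e$, takes $\varepsilon$ to
$e$, and takes $\Delta$ to the scalar representation $\lambda(z)=z\cdot1_m$.
So \eqref{eq:product} gives $\Phi(1,\rho_e)=\Phi(e,\lambda)$. Finally,
\[
\Tr(ez_0\otimes z_11_m\otimes\cdots\otimes z_n1_m)
=\tr(e)z_0\otimes z_1\otimes\cdots\otimes z_n .
\]
Together with Lemma~\ref{lem:projection} this yields
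\[
\dtr\big(\alpha_D(\xi\otimes[e])\big)
=\delta\big((\rho_e)_*\xi\big)
=\Tr\big(\Phi(e,\lambda)(\xi)\big)
=\tr(e)\bullet\xi .
\]
This proves the proposition.\qed

\section{Evaluating cyclic homology at an element of finite order}
\label{sec:evaluating}

Fix $c\in G$ of finite order, and put $C=\langle c\rangle$ and $Z=Z_GC$.

\subsection{An alternating resolution}
The group $Z$ acts on $X=C\backslash G$ by $z\cdot Cg=Czg$, and every point has
stabilizer $C$. Let $L_n=\bigwedge^{n+1}\IQ[X]$, with differential
\[
\partial(x_0\wedge\cdots\wedge x_n)=\sum_{i=0}^n(-1)^i
x_0\wedge\cdots\wedge\widehat{x_i}\wedge\cdots\wedge x_n .
\]
This is the oriented chain complex of the simplex with vertex set $X$, so it
is a resolution of $\IQ$. Antisymmetrization makes $L_n$ a direct summand of
$\IQ[X^{n+1}]$. The latter is a sum of copies of $\IQ[Z/C]$, which is a
projective $\IQ Z$-module because $C$ is finite. Hence the complex of
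coinvariants $L_Z$ computes $H_*(Z)$.

For any $x\in X$, the map $(u_0,\dots,u_n)\mapsto u_0x\wedge\cdots\wedge u_nx$
from the standard resolution of $Z$ to $L$ is equivariant and lifts the
identity of $\IQ$. So the canonical isomorphism $H_n(Z)\cong H_n(L_Z)$ is
induced, for every choice of $x$, by
\begin{equation}\label{eq:comparison}
[u_1|\cdots|u_n]\longmapsto
x\wedge u_1x\wedge u_1u_2x\wedge\cdots\wedge u_1\cdots u_nx .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:evaluation}}
We define $\tau\colon(RG)^{\otimes_k(n+1)}\to(L_Z)_n\otimes_\IQ\Rbar$ on an
element $\omega=r_0g_0\otimes\cdots\otimes r_ng_n$, with $r_i\in R$ and
$g_i\in G$, as follows. If $g_0\cdots g_n$ is not conjugate to $c$, put
$\tau(\omega)=0$. Otherwise choose $h\in G$ with $hg_0\cdots g_nh^{-1}=c$ and
put
\[
\tau(\omega)=(x_0\wedge\cdots\wedge x_n)\otimes\overline{r_0\cdots r_n}\,,
\qquad x_i=Chg_0\cdots g_i .
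\]
The formula respects tensor products over $k$, since $k$ maps to the center of
$R$. It is independent of $h$, since $h$ is unique up to left multiplication
by $Z$. Note that $x_n=Cch=Ch$.

Let $d_0,\dots,d_n$ be the Hochschild faces, and let $t$ move the last tensor
factor to the front, so that $d_n=d_0t$. None of these operators changes the
conjugacy class of $g_0\cdots g_n$ or the element $\overline{r_0\cdots r_n}$.
Their effect on the vertices $x_i$ is as follows.
\begin{itemize}
\item For $i<n$, the same $h$ serves for $d_i\omega$, and the vertex $x_i$ is
deleted.
\item For $t\omega$ we can use $hg_n^{-1}$. The vertices become
$Ch=x_n,\,x_0,\dots,x_{n-1}$.
\item Consequently $d_n=d_0t$ deletes $x_n$.
\end{itemize}
So $\tau$ is a chain map, and $\tau\circ t=(-1)^n\tau$. It therefore factors
through Connes' complex $C^\lambda_*(RG)$, the quotient of the Hochschild
complex by the images of $1-(-1)^nt$.

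Over any ground ring, projection to the first column defines a chain map from
the total complex of the cyclic bicomplex to $C^\lambda_*(RG)$
\cite[Section~2.1]{Loday92}. Its restriction to that column, which is the
Hochschild complex, is the quotient map. Composing with $\tau$ and passing to
homology, we get
\[
T_c\colon\HC_n(RG)_\IQ\to H_n(L_Z)\otimes_\IQ\Rbar
=H_n(Z)\otimes_\IQ\Rbar ,
\]
and $T_c\circ I$ is the map induced by $\tau$.

It remains to evaluate $\tau$ on
$\omega=rdz_0\otimes z_1\otimes\cdots\otimes z_n$, where the $z_i$ centralize
$d$ and $z_0z_1\cdots z_n=1$. The product of the group elements is $d$, so
$\tau(\omega)=0$ unless $d$ is conjugate to $c$. If $hdh^{-1}=c$, put
$u_i=hz_ih^{-1}\in Z$ and $x=Ch$. Then
\[
x_i=Chdz_0\cdots z_i=u_0\cdots u_ix .
\]
Translating by $u_0^{-1}$, we see that $\tau(\omega)$ is the image of
$[u_1|\cdots|u_n]$ under \eqref{eq:comparison}, tensored with $\bar r$. Hence
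$T_c(I(rd\bullet\xi))=h_*\xi\otimes\bar r$.\qed

\end{document}
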